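\documentclass[11pt]{amsart}
\usepackage{mathtools}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\s}{\mathbb{S}^{n-1}}
\newcommand{\B}[1][n]{B_2^{#1}}
\newcommand{\vol}[2][n]{\left|#2\right|_{#1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{On the probability that random chords cross}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In 1965, Sulanke studied the probability that $m$ random chords of a planar convex body all cross one another. For $m=2$, the fact that discs maximize this probability is the isoperimetric inequality. We prove that discs are the only maximizers for every $m\geq 2$. More generally, in every dimension, Euclidean balls uniquely maximize the probability that $m$ isotropic random hyperplanes meeting a convex body intersect pairwise inside it. This follows from a Brunn-Minkowski inequality for the measure of the crossing $m$-tuples, which we realize as a limit of mixed volumes in spaces of growing dimension. We also solve two related extremal problems, concerning the cell and the simplex bounded by random hyperplanes.
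\end{abstract}

\maketitle

\section{Introduction}
Let $K$ be a planar convex body, by which we mean a compact convex set with interior points. Denote its area by $\vol[2]{K}$ and its perimeter by $\ell(K)$. The motion invariant measure on lines, restricted to the lines meeting $K$ and normalized, defines a random chord of $K$. Crofton's formulas (see \cite{San76}) give the probability $p_2(K)$ that two independent random chords cross, and they turn the isoperimetric inequality into the statement
\begin{equation}
\label{eq:iso}
p_2(K)=\frac{2\pi\vol[2]{K}}{\ell(K)^2}\leq \frac12,
\end{equation}
with equality only for discs.

In \cite{Sul65}, R. Sulanke considered the number of crossings among $m$ independent random chords, and expressed its distribution for $m=3$ through invariants of $K$. For the probability $p_m(K)$ that all $\binom m2$ pairs cross, he showed that
\begin{equation}
\label{eq:sulanke}
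p_m(K)\leq \frac{m!}{(2m)!}\left(\frac{b\,\ell(K)}{2}\right)^m
\end{equation}
whenever the boundary of $K$ has curvature at most $b$. Later, J. Gates computed the distribution for up to five chords of a disc \cite{Gat82} and estimated $p_m$ for the disc \cite{Gat84}. More recently, D. Martirosyan and V. Ohanyan \cite{MO23} treated four chords of a general body. The exact formulas require new invariants as $m$ grows, and they do not reveal which bodies maximize $p_m$. To our knowledge, the question of whether \eqref{eq:iso} extends to $m\geq 3$ chords has remained open.

We answer this question for all $m$, and in all dimensions. Throughout, $n\geq 2$. We write $\B$ for the Euclidean unit ball, $\sigma$ for the uniform probability measure on the sphere $\s$, and $\vol[d]{\cdot}$ for $d$-dimensional volume. The support function and the mean width of a convex body $K\subset\R^n$ are
\[
h_K(u)=\max_{x\in K}\ip xu,\qquad w(K)=\int_{\s}\big(h_K(u)+h_K(-u)\big)\,d\sigma(u).
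\]
A \textit{random hyperplane through $K$} is $H(u,t)=\{x\in\R^n:\ip xu=t\}$, where $(u,t)$ has law $w(K)^{-1}d\sigma(u)\,dt$ on the set $-h_K(-u)\leq t\leq h_K(u)$. For independent random hyperplanes $H_1,\dots,H_m$ through $K$, set
\[
p_m(K)=\mathbb P\big(H_i\cap H_j\cap K\neq\emptyset\ \text{ for all } i,j\big).
\]
When $n=2$, this is Sulanke's probability. Our main result is the following.

\begin{theorem}
\label{t:main}
Fix $m,n\geq 2$. Every convex body $K\subset\R^n$ satisfies
\[
p_m(K)\leq p_m(\B),
\]
with equality if and only if $K$ is a Euclidean ball.
\end{theorem}

The closest earlier results concern hyperplanes with a common point. For $2\leq m\leq n$, the probability that $H_1\cap\dots\cap H_m$ meets $K$ is a constant multiple of $V_m(K)/V_1(K)^m$, where the $V_j$ are the intrinsic volumes. The Alexandrov-Fenchel inequalities then show that balls are its only maximizers; see R. Schneider \cite{Sch82,Sch85}, and C. Bauer and Schneider \cite{BS95} for further problems of this kind. This covers the case $m=2$ of Theorem~\ref{t:main}.

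As a first consequence, the curvature can be removed from \eqref{eq:sulanke}. Note that $b\,\ell(K)\geq 2\pi$, with equality only for discs.

\begin{corollary}
\label{c:sulanke}
Fix $m\geq 2$. Every planar convex body $K$ satisfies
\[
p_m(K)<\frac{\pi^m\,m!}{(2m)!}.
\]
For the disc, the right-hand side is less than three times the left-hand side.
\end{corollary}

We deduce Theorem~\ref{t:main} from a Brunn-Minkowski inequality. Let
\[
\Phi_m(K)=w(K)^m\,p_m(K)
\]
be the invariant measure of the set of $m$-tuples of hyperplanes that intersect pairwise in $K$.

\begin{theorem}
\label{t:BM}
Fix $m,n\geq 2$. Let $K,L\subset\R^n$ be convex bodies. Then,
\begin{equation}
\label{eq:BM}
\Phi_m(K+L)^{\frac1m}\geq \Phi_m(K)^{\frac1m}+\Phi_m(L)^{\frac1m}.
\end{equation}
For $m\geq 3$, there is equality if and only if $K$ and $L$ are homothetic. Moreover, $p_m(K)^2\geq p_{m-1}(K)\,p_{m+1}(K)$.
\end{theorem}

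Once the normals $u=(u_1,\dots,u_m)$ are frozen, the positions in which the hyperplanes intersect pairwise in $K$ form a convex set $C_u(K)\subset\R^m$. The classical Brunn-Minkowski inequality shows that, at fixed mean width, balls maximize the average of $\vol[m]{C_u(K)}^{1/m}$ over $u$. This is too weak, because $\Phi_m(K)$ is the average of $\vol[m]{C_u(K)}$ itself.

We therefore draw $N$ normals at once, with $N$ much larger than $m$. The $\binom Nm$ sets attached to their $m$-tuples turn out to be the coordinate projections of a single convex set in $\R^N$. The sum of their volumes is then a mixed volume, and we let $N\to\infty$. We set up this procedure in Section~\ref{sec:mixed}, and apply it to the results above in Section~\ref{sec:crossing}.

In Section~\ref{sec:further}, we solve two more problems in the same way. The first is dual to Sylvester's problem on random points in convex position; see I. B\'ar\'any \cite{Bar99}, and \cite{Ell26} for the recent result that ellipsoids maximize the probability of convex position. Each random hyperplane $H_i=H(u_i,t_i)$ comes with a random side $H_i^-=\{x:\ip x{u_i}\leq t_i\}$. Let $q_m(K)$ be the probability that every $H_i$ touches the cell $K\cap H_1^-\cap\dots\cap H_m^-$.

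\begin{theorem}
\label{t:cell}
Fix $n\geq 2$ and $m\geq 3$. Every convex body $K\subset\R^n$ satisfies $q_m(K)\leq q_m(\B)$, with equality if and only if $K$ is a Euclidean ball.
\end{theorem}

The second problem extends the case of three chords in another direction. Almost surely, $n+1$ independent random hyperplanes through $K\subset\R^n$ bound a simplex. Let $r(K)$ be the probability that it is contained in $K$.

\begin{theorem}
\label{t:simplex}
Fix $n\geq 2$. Every convex body $K\subset\R^n$ satisfies $r(K)\leq r(\B)$, with equality if and only if $K$ is a Euclidean ball.
\end{theorem}

\section{Coordinate projections and mixed volumes}
\label{sec:mixed}
We recall that the mixed volumes of non-empty compact convex sets $A,Q\subset\R^d$ are defined by the expansion
\begin{equation}
\label{eq:steiner}
\vol[d]{A+sQ}=\sum_{j=0}^d\binom dj V(A[j],Q[d-j])\,s^{d-j},\qquad s\geq 0.
\end{equation}
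We need two classical facts \cite[Theorems 7.3.1 and 7.4.5]{Sch14}, neither of which requires the sets to have interior points. The Alexandrov-Fenchel inequality gives, for $1\leq j\leq d-1$,
\begin{equation}
\label{eq:AF}
V(A[j],Q[d-j])^2\geq V(A[j-1],Q[d-j+1])\,V(A[j+1],Q[d-j-1]).
\end{equation}
The general Brunn-Minkowski inequality states that, for $1\leq j\leq d$,
\begin{equation}
\label{eq:GBM}
V((A+A')[j],Q[d-j])^{\frac1j}\geq V(A[j],Q[d-j])^{\frac1j}+V(A'[j],Q[d-j])^{\frac1j}.
\end{equation}

For $k\geq 0$ and $I\subseteq\{1,\dots,N\}$, define $\pi_I$ on $\R^k\times\R^N$ by $\pi_I(x,t)=(x,(t_i)_{i\in I})$. The next formula is well known. For $k=0$, its right-hand side is the $m$th $\ell_1$-intrinsic volume studied by T. Leinster \cite{Lei12}.

\begin{lemma}
\label{l:cube}
Let $A\subset\R^k\times\R^N$ be non-empty, compact and convex, and set $Q=\{o\}\times[0,1]^N$. Then, for $1\leq m\leq N$,
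\[
\binom{k+N}{k+m}V(A[k+m],Q[N-m])=\sum_{|I|=m}\vol[k+m]{\pi_IA}.
\]
\end{lemma}
\begin{proof}
By Fubini's theorem, adding a segment of length $s$ to a compact convex set increases its volume by $s$ times the volume of its projection along that segment. The cube $sQ$ is a sum of $N$ orthogonal segments. Adding them one at a time, we get
\[
\vol[k+N]{A+sQ}=\sum_{I\subseteq\{1,\dots,N\}}s^{N-|I|}\vol[k+|I|]{\pi_IA}.
\]
Now compare the coefficient of $s^{N-m}$ with that in \eqref{eq:steiner}.
\end{proof}

\begin{definition}
Fix $k\geq 0$ and a probability space $(X,\mu)$. A consistent family $A$ assigns a non-empty compact convex set $A_u\subset\R^k\times\R^N$ to every $N\geq 1$ and every $u\in X^N$, in such a way that
\[
\pi_IA_u=A_{u_I},\qquad\text{where } u_I=(u_i)_{i\in I},
\]
for all non-empty $I\subseteq\{1,\dots,N\}$. If $u\mapsto\vol[k+m]{A_u}$ is bounded and measurable on $X^m$, we say that $\mathcal V_m(A)$ exists, and we set
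\[
\mathcal V_m(A)=\int_{X^m}\vol[k+m]{A_u}\,d\mu^m(u).
\]
\end{definition}

Since the $\pi_I$ are linear, the sum $(A+A')_u=A_u+A_u'$ of two consistent families is consistent. The device of comparing bodies of different orders through their coordinate projections was used, together with a Loomis-Whitney type inequality, for Schneider's higher-order difference bodies in \cite{HLLP25}. Here, we combine it with Lemma~\ref{l:cube}.

\begin{proposition}
\label{p:average}
Let $A$ and $A'$ be consistent families with the same $k$ and $(X,\mu)$. The following inequalities hold whenever their terms exist.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For $m\geq 1$, one has $\mathcal V_m(A+A')^{\frac1{k+m}}\geq \mathcal V_m(A)^{\frac1{k+m}}+\mathcal V_m(A')^{\frac1{k+m}}$.
\item For $k=0$ and $m\geq 2$, one has $\mathcal V_m(A)^2\geq\mathcal V_{m-1}(A)\,\mathcal V_{m+1}(A)$.
\end{enumerate}
\end{proposition}
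\begin{proof}
Let $u_1,u_2,\dots$ be independent with law $\mu$. For $N>m$, write $u=(u_1,\dots,u_N)$ and consider the random variable
\[
S_{m,N}(A)=\binom Nm^{-1}\sum_{|I|=m}\vol[k+m]{A_{u_I}}.
\]
By consistency and Lemma~\ref{l:cube},
\[
S_{m,N}(A)=\binom Nm^{-1}\binom{k+N}{k+m}V(A_u[k+m],Q[N-m]).
\]
The binomial factor does not depend on $A$, and it equals $1$ when $k=0$. Thus, \eqref{eq:GBM} and \eqref{eq:AF} show that (i) and (ii) hold, for every outcome, with each $\mathcal V_j$ replaced by $S_{j,N}$.

The mean of $S_{m,N}(A)$ is $\mathcal V_m(A)$. Its summands are uniformly bounded, and two of them are independent when their index sets are disjoint. The proportion of pairs of $m$-element subsets that are not disjoint is at most $m^2/N$. Hence, the variance of $S_{m,N}(A)$ tends to zero, and $S_{m,N}(A)\to\mathcal V_m(A)$ in probability. Along a subsequence, all three random variables in either inequality converge almost surely, and we pass to the limit.
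\end{proof}

For $m=1$, part (i) is close to Bonnesen's refinement of the Brunn-Minkowski inequality for bodies with prescribed projections; see \cite{BF34}.

\section{The isoperimetric inequality for crossing hyperplanes}
\label{sec:crossing}
Given a convex body $K\subset\R^n$ and $u=(u_1,\dots,u_m)\in(\s)^m$, we define the \textit{crossing body}
\[
C_u(K)=\{t\in\R^m: H(u_i,t_i)\cap H(u_j,t_j)\cap K\neq\emptyset\ \text{ for all } i,j\},
\]
where $i=j$ is allowed. By the definition of $p_m$,
\begin{equation}
\label{eq:Phi}
\Phi_m(K)=\int_{(\s)^m}\vol[m]{C_u(K)}\,d\sigma^m(u).
\end{equation}
Let $U_m\subset(\s)^m$ be the set of tuples whose entries are pairwise linearly independent. It is open and has full measure.

\begin{proposition}
\label{p:crossing}
Let $K,L\subset\R^n$ be convex bodies.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Each $C_u(K)$ is non-empty, compact and convex, and $C_u(K)+C_u(L)\subseteq C_u(K+L)$.
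\item The sets $C_u(K)$ form a consistent family, with $k=0$ and $(X,\mu)=(\s,\sigma)$.
\item On $U_m$, the set $C_u(K)$ has interior points and depends continuously on $u$ in the Hausdorff metric.
\end{enumerate}
\end{proposition}
\begin{proof}
Set $K_{ij}=\{(\ip x{u_i},\ip x{u_j}):x\in K\}\subset\R^2$. Then,
\begin{equation}
\label{eq:cylinders}
C_u(K)=\{t\in\R^m:(t_i,t_j)\in K_{ij}\ \text{ for all } i,j\}.
\end{equation}
This set contains $(\ip x{u_i})_{i=1}^m$ for every $x\in K$. Since the $K_{ij}$ are compact and convex, and $(K+L)_{ij}=K_{ij}+L_{ij}$, we obtain (i).

For (ii), the inclusion $\pi_IC_u(K)\subseteq C_{u_I}(K)$ is clear. For the reverse inclusion, it suffices to add one hyperplane at a time, as in McShane's extension of Lipschitz functions \cite{McS34}. Let $t\in C_u(K)$, and let $v\in\s$ be arbitrary. The sections $K\cap H(u_i,t_i)$ are compact, convex and pairwise intersecting. Their images under $x\mapsto\ip xv$ are pairwise intersecting compact intervals, which therefore have a common point $\tau$. The hyperplane $H(v,\tau)$ then meets every section, that is, $(t,\tau)\in C_{(u,v)}(K)$.

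For (iii), the case $m=1$ is trivial, so let $m\geq 2$. Translating $K$ by $z$ translates $C_u(K)$ by $(\ip z{u_i})_{i=1}^m$. We may thus assume that the origin is interior to $K$. For $u\in U_m$ and $i<j$, the set $K_{ij}$ is then a planar convex body with the origin in its interior, and it depends continuously on $u$. By \eqref{eq:cylinders}, the gauge of $C_u(K)$ at $t$ is the maximum over $i<j$ of the gauges of $K_{ij}$ at $(t_i,t_j)$. This is finite, positive for $t\neq o$, and jointly continuous in $(u,t)$, which proves the claim.
\end{proof}

\subsection{Proof of Theorem~\ref{t:main} using rotation means}
We first explain how Theorem~\ref{t:BM} yields Theorem~\ref{t:main}. A rotation mean of $K$ is a body $\frac1j(\vartheta_1K+\dots+\vartheta_jK)$ with $\vartheta_i\in SO(n)$. By a theorem of Hadwiger \cite[Theorem 3.3.5]{Sch14}, every convex body has a sequence of rotation means converging to a ball. The resulting standard argument will be used three times, so we record it as a lemma.

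\begin{lemma}
\label{l:ball}
Let $\Phi$ be a positive functional on convex bodies in $\R^n$ that is invariant under rigid motions, increasing under inclusion and homogeneous of degree $d>0$. Suppose that
\[
\Phi(K+L)^{\frac1d}\geq\Phi(K)^{\frac1d}+\Phi(L)^{\frac1d}
\]
for all $K$ and $L$, with equality only for homothetic bodies. Then, $\Phi(K)/w(K)^d$ is maximized precisely by Euclidean balls.
\end{lemma}
\begin{proof}
Rescale so that $w(K)=w(\B)$. Every rotation mean $K'$ of $K$ satisfies $w(K')=w(\B)$ and $\Phi(K')\geq\Phi(K)$. By Hadwiger's theorem, for every $\varepsilon>0$, some $K'$ lies in a translate of $(1+\varepsilon)\B$. Hence, $\Phi(K)\leq(1+\varepsilon)^d\Phi(\B)$, and so $\Phi(K)\leq\Phi(\B)$.

Suppose that $\Phi(K)=\Phi(\B)$. Applying the inequality just proved to $K+\B$ gives
\[
\Phi(K+\B)^{\frac1d}\leq 2\Phi(\B)^{\frac1d}=\Phi(K)^{\frac1d}+\Phi(\B)^{\frac1d}.
\]
Thus, $K$ and $\B$ are homothetic.
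\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The case $m=2$ is the classical one recalled in the introduction. Let $m\geq 3$. By its definition, $\Phi_m$ is invariant under rigid motions, increasing and homogeneous of degree $m$. It is positive by Proposition~\ref{p:crossing}(iii). Theorem~\ref{t:BM} supplies the remaining hypothesis of Lemma~\ref{l:ball}, and $p_m=\Phi_m/w^m$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:BM}}
The equality cases of \eqref{eq:GBM} are delicate, and they would be lost in the limit $N\to\infty$. We will instead use the inclusion in Proposition~\ref{p:crossing}(i), together with a criterion for homothety.

Let $K,L\subset\R^n$ be convex bodies and set $M=K+L$. We call $\xi\in\s$ \textit{regular} if $\ip{\cdot}{\xi}$ attains its maximum over $M$ at a single point $x_M(\xi)$. This happens exactly when $h_M$ is differentiable at $\xi$, so regular directions are dense. For regular $\xi$, the maximizers $x_K(\xi)$ and $x_L(\xi)$ over $K$ and $L$ are also unique. Since $h_M=h_K+h_L$, we have
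\begin{equation}
\label{eq:split}
y\in K,\quad y'\in L,\quad \ip{y+y'}{\xi}=h_M(\xi)\quad\Longrightarrow\quad y=x_K(\xi).
\end{equation}

\begin{lemma}
\label{l:homothety}
Suppose that $x_K(\xi)-x_K(\xi')$ is a multiple of $x_M(\xi)-x_M(\xi')$ for all regular $\xi,\xi'$ with $x_M(\xi)\neq x_M(\xi')$. Then, $K$ and $L$ are homothetic.
\end{lemma}
\begin{proof}
Let $E$ be the set of points $x_M(\xi)$ with $\xi$ regular. Its closed convex hull is $M$, so it has at least three points. They are extreme points of $M$, so no three of them are collinear. By \eqref{eq:split}, the rule $f(x_M(\xi))=x_K(\xi)$ defines a map on $E$. By assumption, $f(x)-f(x')=\lambda(x,x')(x-x')$ for distinct $x,x'\in E$, with $\lambda(x,x')\in\R$.

For three distinct points of $E$, we have
\[
\lambda(x,x')(x-x')+\lambda(x',x'')(x'-x'')=\lambda(x,x'')\big((x-x')+(x'-x'')\big),
\]
and linear independence forces the three coefficients to agree. Therefore, $\lambda$ is constant, and $f(x)=\lambda x+a$ for some $a\in\R^n$. It follows that $h_K=\lambda h_M+\ip a\cdot$ on the regular directions, and hence everywhere. Consequently, $h_L=(1-\lambda)h_M-\ip a\cdot$. Both bodies have positive widths, so $0<\lambda<1$, and both are homothetic to $M$.
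\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:BM}]
Set $M=K+L$. By Proposition~\ref{p:crossing}, the families $C(K)$, $C(L)$ and $C(K)+C(L)$ are consistent. Their volumes are bounded in $u$ and continuous on $U_m$. From \eqref{eq:Phi}, Proposition~\ref{p:crossing}(i) and Proposition~\ref{p:average}(i), we obtain
\begin{equation}
\label{eq:chain}
\Phi_m(M)^{\frac1m}\geq\mathcal V_m\big(C(K)+C(L)\big)^{\frac1m}\geq\Phi_m(K)^{\frac1m}+\Phi_m(L)^{\frac1m}.
\end{equation}
This is \eqref{eq:BM}. Likewise, Proposition~\ref{p:average}(ii) gives $\Phi_m(K)^2\geq\Phi_{m-1}(K)\Phi_{m+1}(K)$, and dividing by $w(K)^{2m}$ yields the last claim of the theorem. Homothetic bodies give equality in \eqref{eq:BM}, by homogeneity and translation invariance.

Suppose now that $m\geq 3$ and that equality holds in \eqref{eq:BM}. Then, the first inequality in \eqref{eq:chain} is an equality. By continuity, the nested convex bodies $C_u(K)+C_u(L)\subseteq C_u(M)$ have the same volume for every $u\in U_m$, and so they coincide. Every triple in $U_3$ extends to a tuple in $U_m$. Projecting onto the first three coordinates, we find that
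\begin{equation}
\label{eq:additive}
C_u(K)+C_u(L)=C_u(M)\qquad\text{for all } u\in U_3.
\end{equation}

We verify the hypothesis of Lemma~\ref{l:homothety}. Let $\xi,\xi'$ be regular, with $x=x_M(\xi)$ and $x'=x_M(\xi')$ distinct, and let $v\in\s$ be orthogonal to $x-x'$. It suffices to show that
\begin{equation}
\label{eq:goal}
\ip{x_K(\xi)}{v}=\ip{x_K(\xi')}{v}.
\end{equation}
By uniqueness of the maximizers,
\begin{equation}
\label{eq:strict}
\ip{x-x'}{\xi}>0\qquad\text{and}\qquad\ip{x'-x}{\xi'}>0.
\end{equation}
In particular, $v$ is parallel to neither $\xi$ nor $\xi'$. Pick $z\in M$ with $\ip zv\neq\ip xv$. Set $u_2=v$, and choose unit vectors
\[
u_1\in\operatorname{span}(\xi,v)\cap(z-x)^\perp,\qquad u_3\in\operatorname{span}(\xi',v)\cap(z-x')^\perp.
\]
By the choice of $z$, neither $u_1$ nor $u_3$ is parallel to $v$. Thus,
\[
\xi\in\operatorname{span}(u_1,u_2)\qquad\text{and}\qquad\xi'\in\operatorname{span}(u_2,u_3).
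\]
If $u_1=\pm u_3$, then $u_1$ and $u_2$ are both orthogonal to $x-x'$, and so is $\xi$, contrary to \eqref{eq:strict}. Hence, $u=(u_1,u_2,u_3)\in U_3$.

Let $t=(\ip x{u_1},\ip x{u_2},\ip{x'}{u_3})$. The three hyperplanes $H(u_i,t_i)$ contain the pairs $\{x,z\}$, $\{x,x'\}$ and $\{x',z\}$, respectively, so $t\in C_u(M)$. By \eqref{eq:additive}, we can write $t=a+a'$ with $a\in C_u(K)$ and $a'\in C_u(L)$. Choose
\[
y\in K\cap H(u_1,a_1)\cap H(u_2,a_2),\qquad y'\in L\cap H(u_1,a_1')\cap H(u_2,a_2').
\]
The vector $y+y'-x$ is orthogonal to $u_1$ and $u_2$, and therefore to $\xi$. By \eqref{eq:split}, $y=x_K(\xi)$, and so $a_2=\ip{x_K(\xi)}{v}$. The same argument with the indices $2$ and $3$ gives $a_2=\ip{x_K(\xi')}{v}$. This proves \eqref{eq:goal}.
\end{proof}

\begin{remark}
The proof of \eqref{eq:BM} makes no use of rotation invariance. The inequality remains true when $\sigma$ is replaced in \eqref{eq:Phi} by any Borel probability measure on $\s$, that is, for hyperplanes with an arbitrary translation invariant distribution.
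\end{remark}

\subsection{An application to Sulanke's bound}
We now return to the plane, where it remains to estimate $p_m$ for the disc. Sharper estimates for this case can be found in \cite{Gat84}.

\begin{proof}[Proof of Corollary~\ref{c:sulanke}]
Describe a chord of $\B[2]$ by the angles $0\leq\alpha<\beta<2\pi$ of its endpoints. The random chord has density $\frac1{4\pi}\sin\frac{\beta-\alpha}2$ in these coordinates. Up to a null set, $m$ chords cross pairwise exactly when they can be labeled so that $\alpha_1<\dots<\alpha_m<\beta_1<\dots<\beta_m$. This region has volume $(2\pi)^{2m}/(2m)!$. Hence,
\[
p_m(\B[2])=\frac{\pi^m\,m!}{(2m)!}\ \E\prod_{i=1}^m\sin(\pi Y_i),\qquad Y_i=Z_{m+i}-Z_i,
\]
where $Z_1<\dots<Z_{2m}$ are the order statistics of $2m$ independent uniform points of $[0,1]$. The expectation is less than $1$, so Theorem~\ref{t:main} gives the first claim.

Each $Y_i$ has the beta distribution with parameters $m$ and $m+1$, whence $\E(Y_i-\frac12)^2=\frac1{4(2m+1)}$. Since $0\leq1-\sin(\pi y)\leq\frac{\pi^2}2(y-\frac12)^2$ on $[0,1]$, we obtain
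\[
\E\prod_{i=1}^m\sin(\pi Y_i)\geq1-\sum_{i=1}^m\E\big(1-\sin(\pi Y_i)\big)\geq1-\frac{\pi^2m}{8(2m+1)}>\frac13,
\]
which is the second claim.
\end{proof}

\section{Two further extremal problems for random hyperplanes}
\label{sec:further}
\subsection{The cell bounded by random hyperplanes}
For $u\in(\s)^m$, we replace the crossing body by
\[
D_u(K)=\{(h_A(u_1),\dots,h_A(u_m)):A\subseteq K\text{ non-empty, compact and convex}\}.
\]
Every $H(u_i,t_i)$ touches the cell if and only if $t\in D_u(K)$. Indeed, if they all touch it, take $A$ to be the cell. Conversely, a set $A\subseteq K$ with $h_A(u_i)=t_i$ for all $i$ lies in the cell and touches each hyperplane. Consequently,
\[
\Psi_m(K):=w(K)^mq_m(K)=\int_{(\s)^m}\vol[m]{D_u(K)}\,d\sigma^m(u).
\]

\begin{proof}[Proof of Theorem~\ref{t:cell}]
The set $D_u(K)$ is compact by Blaschke's selection theorem. Since support functions are Minkowski linear, it is convex and $D_u(K)+D_u(L)\subseteq D_u(K+L)$. Consistency is immediate from the definition. The functions $h_A$ with $A\subseteq K$ have a common Lipschitz constant, so $D_u(K)$ is continuous in $u$.

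Next, $D_u(K)$ has interior points when the $u_i$ are distinct. To see this, take a ball in the interior of $K$, and let $x_i$ be its boundary point with outer normal $u_i$. For all sufficiently small $s\in\R^m$, the convex hull $A$ of the points $x_i+s_iu_i$ lies in $K$ and satisfies $h_A(u_i)=\ip{x_i}{u_i}+s_i$. In particular, $\Psi_m>0$.

Exactly as in \eqref{eq:chain}, we obtain
\[
\Psi_m(K+L)^{\frac1m}\geq\Psi_m(K)^{\frac1m}+\Psi_m(L)^{\frac1m}.
\]
The functional $\Psi_m$ is invariant under rigid motions, increasing and homogeneous of degree $m$. By Lemma~\ref{l:ball}, it remains to show that equality forces $K$ and $L$ to be homothetic.

Assume equality and set $M=K+L$. The argument leading to \eqref{eq:additive} gives $D_u(K)+D_u(L)=D_u(M)$ for $u\in U_3$, and then for all $u\in(\s)^3$ by continuity. Take $\xi,\xi',x,x'$ and $v$ as in the proof of Theorem~\ref{t:BM}; we again prove \eqref{eq:goal}. Let $S=[x,x']\subseteq M$, and let $u$ consist of the normalizations of the non-zero vectors $\xi+v$, $v$ and $\xi'+v$. There are non-empty compact convex sets $A\subseteq K$ and $A'\subseteq L$ such that $h_S=h_A+h_{A'}$ at these three vectors.

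If $y\in A$ maximizes $\ip\cdot{\xi+v}$ over $A$, then
\begin{equation}
\label{eq:cell}
h_A(\xi+v)-h_A(v)\leq\ip y{\xi+v}-\ip yv\leq h_K(\xi).
\end{equation}
The corresponding bound holds for $A'$ and $L$. On the other hand, \eqref{eq:strict} and the choice of $v$ give
\[
h_S(\xi+v)-h_S(v)=\ip x\xi=h_K(\xi)+h_L(\xi).
\]
Both inequalities in \eqref{eq:cell} must then be equalities. This means that $y=x_K(\xi)$ and $h_A(v)=\ip{x_K(\xi)}v$. Repeating the argument with $\xi'$ gives $h_A(v)=\ip{x_K(\xi')}v$. Thus, \eqref{eq:goal} holds, and Lemma~\ref{l:homothety} applies.
\end{proof}

\subsection{The simplex bounded by random hyperplanes}
Here, we use Proposition~\ref{p:average} with $k=n$ and $m=1$. Let $X$ be the set of tuples $\theta=(\theta_0,\dots,\theta_n)$ of unit vectors, any $n$ of which are linearly independent, and let $\mu=\sigma^{n+1}$. For $\theta\in X$, put $\delta=|\det(\theta_1,\dots,\theta_n)|$, and let $T_\theta$ be the simplex bounded by
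\[
H(\theta_0,1/\delta),\ H(\theta_1,0),\ \dots,\ H(\theta_n,0).
\]
The origin is one of its vertices. The change of variables
\[
t_0=\ip x{\theta_0}+s/\delta,\qquad t_i=\ip x{\theta_i}\quad(1\leq i\leq n)
\]
from $(x,s)\in\R^n\times\R$ to $t\in\R^{n+1}$ preserves volume. For $s\neq0$, the hyperplanes $H(\theta_i,t_i)$ bound the simplex $x+sT_\theta$. If this simplex lies in $K$, then all the hyperplanes meet $K$. Therefore,
\[
\Theta(K):=w(K)^{n+1}r(K)=\int_X\vol[n+1]{G_\theta(K)}\,d\mu(\theta),
\]
where $G_\theta(K)=\{(x,s)\in\R^n\times\R:x+sT_\theta\subseteq K\}$.

\begin{proof}[Proof of Theorem~\ref{t:simplex}]
For $(\theta^1,\dots,\theta^N)\in X^N$, define
\[
G_{(\theta^1,\dots,\theta^N)}(K)=\{(x,s)\in\R^n\times\R^N:x+s_jT_{\theta^j}\subseteq K\ \text{ for all } j\}.
\]
The conditions say that $x+s_jv\in K$ for every $j$ and every vertex $v$ of $T_{\theta^j}$. In particular, they imply $x\in K$. These sets are thus compact and convex, and $G(K)+G(L)\subseteq G(K+L)$. They form a consistent family, since a missing coordinate $s_j$ can always be taken to be $0$.

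By the change of variables above, $\vol[n+1]{G_\theta(K)}\leq(\operatorname{diam}K)^{n+1}$. Translate $K$ so that the origin is an interior point. The gauge of $G_\theta(K)$ at $(x,s)$ is then the maximum of the gauge of $K$ at $x+sv$, over the vertices $v$ of $T_\theta$. Hence, $G_\theta(K)$ is a convex body depending continuously on $\theta\in X$. As in \eqref{eq:chain}, Proposition~\ref{p:average}(i) yields
\[
\Theta(K+L)^{\frac1{n+1}}\geq\Theta(K)^{\frac1{n+1}}+\Theta(L)^{\frac1{n+1}},
\]
and equality forces $G_\theta(K)+G_\theta(L)=G_\theta(M)$ for every $\theta\in X$, where $M=K+L$.

Assume equality, and let $\xi,\xi'$ be regular with $x=x_M(\xi)$ and $x'=x_M(\xi')$ distinct. Choose an $n$-dimensional simplex in $M$ having $x$ and $x'$ among its vertices. Let $\theta\in X$ consist of its facet normals, with $\theta_0$ normal to the facet opposite to $x$. The simplex equals $x+sT_\theta$ for some $s\neq0$, and $x'=x+sv$ for a vertex $v$ of $T_\theta$. Write
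\[
(x,s)=(y,a)+(y',a'),\qquad (y,a)\in G_\theta(K),\quad (y',a')\in G_\theta(L).
\]
Then, $x=y+y'$ and $x'=(y+av)+(y'+a'v)$ are decompositions into a point of $K$ and a point of $L$. By \eqref{eq:split}, $y=x_K(\xi)$ and $y+av=x_K(\xi')$. The difference of these two points is a multiple of $x-x'$, so $K$ and $L$ are homothetic by Lemma~\ref{l:homothety}.

Finally, $\Theta$ is positive, invariant under rigid motions, increasing and homogeneous of degree $n+1$. We conclude by Lemma~\ref{l:ball}.
\end{proof}

\begin{remark}
One may also ask whether balls maximize the probability that all $\binom mn$ vertices of an arrangement of $m$ random hyperplanes lie in $K$. Theorem~\ref{t:main} answers this for $n=2$ and all $m$, and Theorem~\ref{t:simplex} answers it for $m=n+1$ and all $n$. We do not settle the range $n\geq 3$, $m\geq n+2$, where the analogue of Proposition~\ref{p:crossing}\textup{(ii)} fails. For example, take the four facet planes of a tetrahedron $K$, and a direction that strictly separates two opposite edges. No fifth plane with this normal meets both edges.
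\end{remark}

\end{document}
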